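\documentclass[a4paper,12pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\W}{W^{1,p(\cdot)}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\BVp}{\mathrm{BV}^{p(\cdot)}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Regularity of variable exponent BV-Sobolev minimizers}
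\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We develop a regularity theory for the $p(\cdot)$-Dirichlet energy with an
exponent that attains the value $1$. Minimizers are known to exist in a mixed
BV-Sobolev space, which permits singularities anywhere in $Y=\{p=1\}$. For
$p\in C^{1,1}$ we prove that a minimizer is a continuous Sobolev function except
on minimal hypersurfaces without boundary that lie entirely in $Y$. Conversely,
every smooth minimal hypersurface in $Y$ locally carries a jump of some
minimizer. This characterizes the $C^{1,1}$ exponents for which all minimizers
are continuous. If $Y$ is compact or has $(n-1)$-dimensional measure zero, then
all minimizers are locally Lipschitz. In the plane they are locally Lipschitz off
the chords of the domain contained in $Y$. Finally, for each $\alpha<1$ we
construct a discontinuous minimizer with $p\in C^{1,\alpha}$ and $Y$ a single point.
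\end{abstract}

\textbf{Keywords:} variable exponent, functions of bounded variation,
$p(\cdot)$-Laplacian, gradient estimates, minimal hypersurfaces

\textbf{Mathematics subject classification 2020:} 49N60, 35J92, 46E35, 49Q05

\section{Introduction}

The model problem of variable exponent potential theory is to minimize
\[
    \int_\Omega|\nabla u|^{p(x)}\,dx
\]
with given boundary values. When $p$ is H\"older continuous and $p^-=\inf p>1$,
the problem has a unique solution in the Sobolev space $\W(\Omega)$, and the
solution has a H\"older continuous gradient \cite{AceM01,CosM99,Fan07}.

The situation changes when the set
\[
    Y:=\{x\in\Omega : p(x)=1\}
\]
is nonempty. The Sobolev space is then not reflexive, and already on an interval
a minimizer may fail to exist for a smooth exponent \cite{HarHK03}. Harjulehto,
H\"ast\"o and Latvala \cite{HarHL08} restored existence by passing to the mixed energy
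\[
    \|Du\|(Y)+\int_{\Omega\setminus Y}|\nabla u|^{p(x)}\,dx .
\]
Hakkarainen and Nuortio \cite{HakN11} recovered the corresponding space by
relaxation and built a Choquet capacity on it. One motivation for such energies
is image restoration \cite{CheLR06,EleHH22}, where the exponent is lowered
to make room for edges. These results leave open what the minimizers look like
near $Y$. In particular, when do they really have the singularities that the
mixed space was designed to accommodate?

In this article we answer this question for exponents of class $C^{1,1}$ in
dimensions $n\ge2$, with no assumption on the closed set $Y$. Our main result,
Theorem \ref{thm:main}, says that \emph{a minimizer is continuous and of class
$\W$ near a point $x$, unless $Y$ contains a minimal hypersurface which passes
through $x$ and has no boundary in $\Omega$}. In the other direction, a smooth minimal
hypersurface in $Y$ always carries, locally, a jump of a minimizer. Thus all
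minimizers in all subdomains are continuous if and only if they are all Sobolev
functions, if and only if $Y$ contains no piece of a minimal hypersurface
(Theorem \ref{thm:iff}).

We also obtain gradient bounds. Every minimizer is locally Lipschitz if the
components of $Y$ are compact or if $\Ha^{n-1}(Y)=0$ (Theorem \ref{thm:lip}).
So no jump can form in a compactly contained region where $p=1$, although the
energy there is just the total variation. As a consequence, the Dirichlet
problem in a ball, say, is uniquely solvable in the non-reflexive Sobolev space
as soon as $p>1$ on the boundary (Theorem \ref{thm:dirichlet}). In the plane, a
minimizer is Lipschitz near every point which is not on a chord of $\Omega$
contained in $Y$ (Theorem \ref{thm:plane}). We finish by showing that $C^{1,1}$
cannot be replaced by $C^{1,\alpha}$ for any $\alpha<1$, even if $Y$ is one point
(Theorem \ref{thm:example}).

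To our knowledge, continuity across $Y$ was not previously known for $n\ge2$ even when $p$ is
smooth and $Y$ is a point. Later work on the mixed energy concerns its
representation and approximation \cite{EleHH22} and its Euler--Lagrange equation
\cite{GorLM25}. The Sobolev regularity theory for linear growth
\cite{BecGS26,BecS13,FusPS24} and the theory for nearly linear growth
\cite{DeFM23} rest on a positive lower bound for the Hessian of the integrand;
see \cite{Gme26} for the sharpness of such conditions. Our integrand equals
$|\xi|$ on $Y$, so it has no such bound.

Regularity comes instead from the shape of $Y$. We first show that a large
gradient forces $p-1$ to be small. Where the gradient is large, the level sets then behave like
minimal hypersurfaces, and the large gradient spreads along them, so that they
cannot leave $Y$. To carry this out we adapt several classical tools: Bernstein's
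method, the use of $\log|\nabla u|$ as a subsolution together with a mean value
inequality \cite{BomDM69,MicS73}, the level set argument for functions of least
gradient \cite{BomDG69}, and White's idea that blow-up sets obey the maximum
principle of minimal surfaces \cite{Whi16}.

\section{Preliminaries}

Throughout, $\Omega\subset\Rn$ is open and $n\ge2$. Except in Section 7, the
exponent $p:\Omega\to[1,\infty)$ belongs to $C^{1,1}_\loc(\Omega)$. We write
\[
    q:=p-1 .
\]
Since $q\ge0$, Taylor's formula gives the well-known inequality
\begin{equation}\label{eq:glaeser}
    |\nabla q|\le C\sqrt q
\end{equation}
on compact sets, with $C$ controlled by the $C^{1,1}$ norm in a fixed larger set.
By Young's inequality,
\begin{equation}\label{eq:young}
    t^{s}\le t^{\bar s}+(\bar s-s)\qquad\text{for } t\ge0,\ 1\le s\le\bar s .
\end{equation}
For a BV-function we write $Du=\nabla u\,dx+D^su$, and $\|Du\|$ is the variation
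measure. We use \cite{AmbFP00} as the reference for BV-functions and
\cite{Fed69,Sim83} for currents.

\begin{definition}
A \emph{minimal piece} is a nonempty smooth embedded hypersurface with zero mean
curvature. A relatively closed set $\Sigma\subset\Omega$ is a \emph{minimal
hypersurface of $\Omega$} if it has a dense, relatively open subset $\Gamma$
which is a minimal piece, and $\Sigma\setminus\Gamma$ has Hausdorff dimension at
most $n-8$. For $n\le7$ this means that $\Sigma=\Gamma$.
\end{definition}

The next notion is that of an $(n-1,0)$ set in \cite{Whi16}.

\begin{definition}
A relatively closed set $Z\subset\Omega$ is \emph{weakly minimal} if, whenever
$\phi$ is $C^2$ near $x\in Z$ and $\phi|_Z$ has a local maximum at $x$, there is
a unit vector $e$ with $(I-e\otimes e):D^2\phi(x)\le0$.
\end{definition}

To a smooth function $u$ with $\nabla u\ne0$ we attach the quantities
\begin{gather*}
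    v=\log|\nabla u|,\qquad \nu=e^{-v}\nabla u,\qquad P=I-\nu\otimes\nu,\qquad
    a=P+q\,\nu\otimes\nu,\\
    A=e^{-v}P(D^2u)P,\qquad H=\dv\nu,\qquad \sigma=pe^{qv},\qquad z=\sigma\nu .
\end{gather*}
Thus $A$ and $H$ are the second fundamental form and the mean curvature of the
level sets, and $z=p|\nabla u|^{p-2}\nabla u$. We abbreviate
$g_e=e\cdot\nabla g$ and $|\xi|_a^2=a\xi\cdot\xi$. Note that
$|P\xi|+\sqrt q\,|\xi|\le C|\xi|_a$ locally. Direct differentiation gives
\begin{equation}\label{eq:divz}
    \dv z=\sigma\big(H+qv_\nu+q_\nu(v+1/p)\big),\qquad
    a:D^2u=e^v(H+qv_\nu).
\end{equation}
Moreover $D\nu=A+P\nabla v\otimes\nu$. Hence $\partial_\nu\nu=P\nabla v$ and
$\operatorname{tr}\big((D\nu)^2\big)=|A|^2$. Taking the divergence of $\partial_\nu\nu$, we get
\begin{equation}\label{eq:jacobi}
    \dv(P\nabla v)=|A|^2+H_\nu .
\end{equation}

We need De Giorgi's iteration in a form that includes the exponent $1$. Here and
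below $B_r=B(0,r)$.

\begin{lemma}\label{lem:DG}
Let $1\le s\le\bar s<\kappa s$, where $\kappa=n/(n-1)$. Suppose that
$w\in W^{1,s}(B_1)$ satisfies
\[
    \int_{B_r}|\nabla(w-l)_+|^s\,dx\le
    C_0\int_{B_R\cap\{w>l\}}1+\Big(\frac{w-l}{R-r}\Big)^{\bar s}dx
\]
for all $l\ge0$ and $\frac12\le r<R\le1$. Then
$\esssup_{B_{1/2}}w\le C(1+\int_{B_1}w_+^{\bar s}\,dx)^\gamma$, where $C$ and
$\gamma$ depend only on $n,s,\bar s,C_0$. If $s=\bar s=1$, then $\gamma=1$.
\end{lemma}

\begin{proof}
For $L\ge1$ put $r_j=(1+2^{-j})/2$, $l_j=L(1-2^{-j})$ and
$I_j=\int_{B_{r_j}}(w-l_j)_+^{\bar s}\,dx$. Then
$|B_{r_j}\cap\{w>l_{j+1}\}|\le C^{j+1}L^{-\bar s}I_j$. We multiply
$(w-l_{j+1})_+$ by a cut-off function and use H\"older's inequality, the embedding
$W_0^{1,s}\subset L^{\kappa s}$ and the hypothesis. This gives
\[
    I_{j+1}\le C^{j+1}(L^{-\bar s}I_j)^{\vartheta}I_j^{\bar s/s},\qquad
    \vartheta=1-\frac{\bar s}{\kappa s}>0 .
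\]
The total power of $I_j$ is $1+\bar s/(ns)$. Hence $I_j\to0$ provided that
$L^{\vartheta}\ge CI_0^{1/(ns)}$.
\end{proof}

\section{The mixed energy: known results}

The material in this section is essentially from \cite{HarHL08}, and it holds for
every locally Lipschitz exponent.

\begin{definition}
For $u\in\BV_\loc(\Omega)\cap W^{1,1}_\loc(\Omega\setminus Y)$ and a Borel set
$E\subset\Omega$ let
\[
    \varrho(u,E):=\|Du\|(E\cap Y)+\int_{E\setminus Y}|\nabla u|^{p(x)}\,dx .
\]
We write $u\in\BVp_\loc(\Omega)$ if $\varrho(u,\cdot)$ is finite on compact sets.
Such a function is a \emph{minimizer} in $\Omega$ if
$\varrho(u,K)\le\varrho(w,K)$ whenever $K\subset\Omega$ is compact and
$w\in\BVp_\loc(\Omega)$ equals $u$ a.e.\ outside $K$.
\end{definition}

By the Sobolev embedding in small balls, these functions belong to
$L^{p(\cdot)}_\loc(\Omega)$. The same class results from relaxing the
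$p(\cdot)$-energy \cite{HakN11}. Statements about continuity always
refer to a suitable representative.

\begin{theorem}[Theorem 4.6 in \cite{HarHL08}]\label{thm:moll}
Let $u\in\BVp_\loc(\Omega)$ and let $u_\delta$ be its standard mollifications. Then
$\limsup_{\delta\to0}\varrho(u_\delta,K)\le\varrho(u,K)$ for every compact $K\subset\Omega$.
\end{theorem}

We include the short proof of lower semicontinuity.

\begin{lemma}\label{lem:lsc}
Let $V\Subset\Omega$ be open, let $w_j\to w$ in $L^1(V)$, and let $\varrho(w_j,V)$ be
bounded. Then $w\in\BVp_\loc(V)$ and $\varrho(w,V)\le\liminf_j\varrho(w_j,V)$.
\end{lemma}

\begin{proof}
Let $\delta>0$. In the open set $V\cap\{q>\delta\}$ the gradients converge weakly
in $L^{1+\delta}$, so there $w$ is a Sobolev function and the energy is lower
semicontinuous by convexity. In $V\cap\{q<\delta\}$ we use \eqref{eq:young} and
the lower semicontinuity of the variation to get
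\[
    \|Dw\|(V\cap Y)\le\liminf_j\varrho(w_j,V\cap\{q<\delta\})+\delta|V| .
\]
Add the two estimates and let $\delta\to0$.
\end{proof}

Let $U\Subset\Omega$ be open and $g\in\BVp_\loc(\Omega)$. By Lemma \ref{lem:lsc}
and compactness in $\BV$, the energy $\varrho(\cdot,\overline U)$ attains its
minimum among the functions of $\BVp_\loc(\Omega)$ that equal $g$ a.e.\ outside
$U$. We call any function attaining it a \emph{solution in $U$ with data $g$}.
It is a minimizer in $U$.

\section{The mixed energy: approximation and estimates}

From now on $u$ is a minimizer in $\Omega$. Minimizers need not be determined by
their boundary values, so we force the approximating problems to select $u$ by a
penalty in a very weak norm. Weak perturbations are used for the same purpose in \cite{BecS13}.

\begin{lemma}\label{lem:approx}
There are open sets $\Omega_k\Subset\Omega$ increasing to $\Omega$, functions
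$p_k,f_k\in C^\infty(\overline\Omega_k)$ with $p_k>1$, and weak solutions
$u_k\in W^{1,p_k(\cdot)}(\Omega_k)$ of
\begin{equation}\label{eq:EL}
    \dv z_k=f_k,\qquad z_k=p_k|\nabla u_k|^{p_k-2}\nabla u_k,
\end{equation}
with the following properties on each compact $K\subset\Omega$:
$p_k\to p$ uniformly, $p_k$ is bounded in $C^2$, $f_k\to0$ in $C^1$,
$u_k\to u$ in $L^1$, and $\int_K|\nabla u_k|^{p_k}\,dx$ is bounded.
\end{lemma}

\begin{proof}
Take open sets $U\Subset V\Subset\Omega$ with $U$ smooth and
$\varrho(u,\partial V)=0$. Let $g_j\to u$ be mollifications of $u$. Let $p_j>p$ be
a mollification of $p$ plus a constant, so close to $p$ on $\overline V$ that
$p_j\le p+1/j$ and $\int_V|\nabla g_j|^{p_j}\,dx\le\varrho(g_j,V)+1/j$. With
$G(x)=e^{-|x|^2}$, let $w_j$ minimize
\[
    \int_V|\nabla w|^{p_j}\,dx+\tfrac12\big\|G*(\chi_U(w-u))\big\|_{L^2(\Rn)}^2
\]
in $g_j+W_0^{1,p_j(\cdot)}(U)$. By comparison with $g_j$ and Theorem \ref{thm:moll},
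the upper limit of the minimum values is at most $\varrho(u,V)$. Hence a
subsequence converges in $L^1(V)$ to a function $w$ which equals $u$ outside $U$.
By \eqref{eq:young}, Lemma \ref{lem:lsc} and the minimality of $u$,
\[
    \varrho(w,V)+\tfrac12\|G*(\chi_U(w-u))\|_{L^2}^2\le\varrho(u,V)\le\varrho(w,V).
\]
Convolution with $G$ is injective, so $w=u$. The right-hand side
$G*G*(\chi_U(w_j-u))$ of the Euler--Lagrange equation of $w_j$ therefore tends to
zero in $C^1$. Lower semicontinuity in $V\setminus K$ shows that
$\limsup_j\int_K|\nabla w_j|^{p_j}\,dx\le\varrho(u,K)$ for compact $K\subset V$.
It remains to let $U=\Omega_k$ run through a smooth exhaustion, and to choose for
each $k$ a sufficiently large $j$.
\end{proof}

We fix such a sequence and put $q_k=p_k-1$. All estimates below hold on an
arbitrary compact subset of $\Omega$ for large $k$. The constants may depend on
the compact set, but not on $k$. In particular, \eqref{eq:glaeser} holds for $q_k$.

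\begin{lemma}\label{lem:bounded}
We have $|u_k|\le C$.
\end{lemma}

\begin{proof}
Every point is the centre of a ball in which $s\le p_k\le\bar s$ for large $k$,
with fixed $s,\bar s$ as in Lemma \ref{lem:DG}. There $u_k$ is bounded in
$W^{1,s}$, hence in $L^{\bar s}$. Test \eqref{eq:EL} with
$\eta^{\bar s}(\pm u_k-l)_+$, where $\eta$ is a cut-off function, and use
$t^{p_k-1}t'\le\frac12t^{p_k}+(2t')^{p_k}$ for $t,t'\ge0$. After scaling the ball to $B_1$ we
obtain the hypothesis of Lemma \ref{lem:DG}, with a constant independent of $k$.
\end{proof}

Bounded solutions of \eqref{eq:EL} are locally $C^{1,\alpha}$, with $\alpha$
depending on $k$ \cite{Fan07}. By Schauder theory, $u_k$ is smooth in the open set
$\{\nabla u_k\ne0\}$. We apply the notation of Section 2 to $u_k$ and $p_k$, and
\emph{drop the index $k$ in pointwise computations}. Define
\[
    \LL\phi:=e^{-v}\dv(e^va\nabla\phi)=a:D^2\phi+\beta\cdot\nabla\phi .
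\]
Since $\dv(e^v\nu\otimes\nu)=e^v(\nabla v+H\nu)$, the drift is
$\beta=q\nabla v+(q_\nu-(1-q)H)\nu$. By \eqref{eq:divz}, equation \eqref{eq:EL} reads
\begin{equation}\label{eq:H}
    H=-qv_\nu-b,\qquad b:=q_\nu(v+1/p)-f/\sigma .
\end{equation}

\begin{lemma}\label{lem:identity}
Where $v\ge1$ we have, for every unit vector $e$,
\begin{gather}
    \LL v=|A|^2+|\nabla v|_a^2+qv_\nu H-b_\nu,\label{eq:Lv}\\
    |b|\le C\sqrt q\,v+|f|,\qquad
    |H|+|\beta|\le C\sqrt q\,(|\nabla v|_a+v)+C|f|,\label{eq:drift}\\
    |b_e|\le C\big(v+\sqrt q\,v\,|\partial_e\nu|+\sqrt q\,|v_e|\big).\label{eq:be}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:H}, $a\nabla v=P\nabla v-(H+b)\nu$. Thus \eqref{eq:jacobi} gives
\[
    \dv(a\nabla v)=|A|^2-b_\nu-(H+b)H=|A|^2-b_\nu+qv_\nu H,
\]
which is \eqref{eq:Lv}. The estimates follow from \eqref{eq:glaeser}, from
$\sigma\ge1$, and from
\begin{align*}
    b_e={}&\big(D^2q\,\nu\cdot e+\nabla q\cdot\partial_e\nu\big)(v+1/p)
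          +q_\nu(v_e-q_e/p^2)\\
         &-\frac{f_e}{\sigma}+\frac f\sigma\big(qv_e+q_e(v+1/p)\big).\qedhere
\end{align*}
\end{proof}

The first application is a gradient bound which degenerates only polynomially as
the exponent approaches $1$.

\begin{theorem}\label{thm:poly}
We have $q_k^2|\nabla u_k|\le C$. Consequently
\begin{equation}\label{eq:small}
    \sqrt{q_k}\le Ce^{-v_k/4}\qquad\text{and}\qquad|z_k|\le1+Cq_k^{3/4}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\eta$ be a smooth cut-off function, $0\le\eta\le1$, and put $\zeta=\eta q$. Consider a positive
maximum of $\zeta^2|\nabla u|e^{\ep u^2}$, with $\ep\in(0,1)$ to be chosen. By Lemma
\ref{lem:bounded} it suffices to bound $\zeta^2e^v$ at the maximum point, so we
may assume that $v\ge1$ and $\zeta^2e^v\ge1$ there. At this point
$\nabla v=-2\nabla\log\zeta-2\ep u\nabla u$, whence
\[
    |\nabla v|\le Ce^v,\qquad|\nabla v|_a^2\le Ce^v+C\ep^2qe^{2v}.
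\]
Also $|D^2\log\zeta|\le C\zeta^{-2}\le Ce^v$. Lemma \ref{lem:identity} and
\eqref{eq:divz} give
\[
    a:D^2v\ge-C|\nabla v|_a^2-Cv(1+|\nabla v|),\qquad|a:D^2u|=e^v|b|\le Cve^v .
\]
Since $|\nabla u|_a^2=qe^{2v}$, we conclude that
\[
    0\ge a:D^2(v+2\log\zeta+\ep u^2)\ge(2\ep-C\ep^2)qe^{2v}-Cve^v .
\]
For a small fixed $\ep$ this yields $\zeta e^v\le Cv\le Ce^{v/2}$, as required.
The last claim follows from $|z|\le(1+q)(C/q^2)^q$.
\end{proof}

By \eqref{eq:small} we may pass to a subsequence, once and for all, so that
$z_k\to z_\infty$ weakly* in $L^\infty_\loc(\Omega)$. The following inequality
underlies both of the next two sections.

\begin{lemma}\label{lem:key}
There is a constant $M_0\ge8$ such that
\begin{equation}\label{eq:key}
    \LL v\ge\tfrac12|\nabla v|_a^2-Cv\qquad\text{where } v\ge M_0 .
\end{equation}
If $\Phi>0$ is $C^2$ and $\Phi v$ has a local maximum at a point where $v\ge M_0$,
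then at this point, with $C$ independent of $\Phi$,
\begin{equation}\label{eq:max}
    \nabla v=-\frac v\Phi\nabla\Phi,\qquad
    \frac v{4\Phi}|\nabla\Phi|_a^2+\LL\Phi\le C\Phi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:small}, $\sqrt q\,v\le C$. Since $|\partial_\nu\nu|\le|\nabla v|_a$,
Lemma \ref{lem:identity} gives
\[
    |qv_\nu H|+|b_\nu|\le Cq|\nabla v|_a^2+C|\nabla v|_a+Cv .
\]
As $q$ is small for large $v$, \eqref{eq:key} follows from \eqref{eq:Lv}. At the
maximum point,
\[
    0\ge\LL(\Phi v)=\Phi\LL v-\frac{2\Phi}v|\nabla v|_a^2+v\LL\Phi
    \ge\frac\Phi4|\nabla v|_a^2-C\Phi v+v\LL\Phi,
\]
and we divide by $v$.
\end{proof}

\section{Lipschitz continuity of minimizers}

Let $Z$ be the set of those $x\in\Omega$ for which there are $k_j\to\infty$ and
$x_j\to x$ with $|\nabla u_{k_j}(x_j)|\to\infty$. It is relatively closed, and
$u$ is locally Lipschitz in $\Omega\setminus Z$. By Theorem \ref{thm:poly}, $Z\subset Y$.

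\begin{theorem}\label{thm:weak}
The set $Z$ is weakly minimal. Thus every minimizer is locally Lipschitz outside
a weakly minimal subset of $Y$.
\end{theorem}

\begin{proof}
Suppose that the definition fails for $\phi$ at $x_0\in Z$. After subtracting a
small multiple of $|x-x_0|^2$, we find $c>0$ and a ball $B\Subset\Omega$ centred
at $x_0$ with the following properties: $x_0$ is the only maximum point of $\phi$ in
$Z\cap\overline B$, and $(I-e\otimes e):D^2\phi\ge2c$ in $\overline B$ for all
unit vectors $e$. Add a constant so that $\phi(x_0)=\ep$, where $\ep>0$ is so
small that $\phi<0$ on $Z\cap\partial B$.

Let $x_k$ be a maximum point of $\phi\log^+|\nabla u_k|$ in $\overline B$. Along a
subsequence the maxima tend to infinity. Then $v(x_k)\to\infty$ and
$\phi(x_k)\ge1/v(x_k)$, and all limit points of $(x_k)$ lie in $Z\cap\{\phi\ge0\}$.
Hence $x_k\in B$ and $\phi(x_k)\le2\ep$ for large $k$. By \eqref{eq:max},
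$|\nabla v|\le Cv^2$ at $x_k$. Now \eqref{eq:small} and \eqref{eq:drift} show that
$q(x_k)\to0$ and $\beta(x_k)\to0$, so $\LL\phi(x_k)\ge c$ for large $k$. Thus
\eqref{eq:max} gives $c\le2C\ep$, which is false for small $\ep$.
\end{proof}

To use this we need some geometry of weakly minimal sets. Part (iii) below is a
case of the constancy theorem in \cite{Whi16}, and (ii) is close to results in \cite{San20}.

\begin{lemma}\label{lem:geometry}
Let $F\subset\Omega$ be weakly minimal and $x\in F$.
\begin{enumerate}[(i)]
\item The component of $F$ containing $x$ is not compact.
\item $\Ha^{n-1}(F\cap B(x,r))>0$ for all $r>0$.
\item If $F$ is contained in a smooth hypersurface $\Gamma$ near $x$, then $F$
contains a minimal piece.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A compact component of the locally compact space $F$ lies in a compact,
relatively open subset. On this subset $|\cdot|^2$ has a maximum, which is impossible.

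(ii) Let $x=0$ and suppose that $K=F\cap\overline B_r$ is compact and
$\Ha^{n-1}(K)=0$. The function $h(y)=\max_{\xi\in K}(\xi\cdot y-|\xi|^2/2)$ is convex.
Where it is differentiable, $\nabla h(y)$ is the point of $K$ nearest to $y$, and this point
lies in $B_r$ if $|y|<r/2$. By Alexandrov's theorem $h$ is twice differentiable
a.e., and almost all of $\Rn$ is covered by countably many sets on which $\nabla h$
is Lipschitz. The area formula on hyperplanes parallel to the coordinate
hyperplanes shows that $D^2h$ has rank at most $n-2$ a.e.

Fix such a point $y_0\in B_{r/2}$ and put $\xi_0=\nabla h(y_0)$ and $Q=D^2h(y_0)+\ep I$.
For $\xi\in K$ and $y$ near $y_0$,
\[
    \xi\cdot y-\tfrac12|\xi|^2\le h(y_0)+\xi_0\cdot(y-y_0)+\tfrac12Q(y-y_0)\cdot(y-y_0).
\]
The choice $y=y_0+Q^{-1}(\xi-\xi_0)$ shows that
\[
    \phi(\xi)=\xi\cdot y_0-\tfrac12|\xi|^2+\tfrac12Q^{-1}(\xi-\xi_0)\cdot(\xi-\xi_0)
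\]
has a local maximum on $F$ at $\xi_0$. The positive matrix $Q^{-1}$ has the eigenvalue
$1/\ep$ at least twice. So the trace of $D^2\phi$ on any hyperplane is at least
$1/\ep-(n-1)$, a contradiction for small $\ep$.

(iii) Let $d$ be the signed distance to $\Gamma$. If $\phi|_F$ has a local maximum
at a point near $x$, then so does $(\phi+Ld^2)|_F$. Letting $L\to\infty$, we see that the
trace of $D^2\phi$ on the tangent plane of $\Gamma$ is nonpositive there. The
choices $\phi=\pm d$ show that the mean curvature of $\Gamma$ vanishes on $F$ near $x$.
If some $y\in\Gamma\setminus F$ were very close to $x$, then
$\phi=e^{-L|\cdot-y|^2}$ with large $L$ would have positive tangential trace
at a point of $F$ nearest to $y$. Hence $F=\Gamma$ near $x$.
\end{proof}

\begin{theorem}\label{thm:lip}
Let $p\in C^{1,1}_\loc(\Omega)$. Every minimizer is locally Lipschitz in $\Omega$
in each of the following cases:
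\begin{enumerate}[(i)]
\item every component of $Y$ is compact;
\item $\Ha^{n-1}(Y)=0$;
\item $p$ is real analytic and $Y$ contains no minimal piece.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first two cases $Z$ is empty by Theorem \ref{thm:weak} and Lemma
\ref{lem:geometry}. In the third case $Y$ is an analytic set without interior
points, so it is a smooth hypersurface outside a closed $\Ha^{n-1}$-null set.
Parts (ii) and (iii) of Lemma \ref{lem:geometry} again force $Z$ to be empty.
\end{proof}

In the plane we can say more. A \emph{chord} of $\Omega$ is a component of the
intersection of $\Omega$ with a line.

\begin{theorem}\label{thm:plane}
Let $n=2$. Then every minimizer is locally Lipschitz outside a relatively closed
set which is a union of chords of $\Omega$ contained in $Y$.
\end{theorem}

\begin{proof}
Write $\nu=(\cos\theta,\sin\theta)$ and $\tau=\tau(\theta)=J\nu$, where $J$ is the rotation by
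$\pi/2$. Then $\theta_\tau=H$ and $\theta_\nu=v_\tau$, so \eqref{eq:H} gives
$a\nabla\theta=-qJ\nabla v-b\tau$. The fields $e^vJ\nabla v$ and $e^v\tau=J\nabla u$ are
divergence free. Therefore
\begin{equation}\label{eq:theta}
    \LL\theta=-\nabla q\cdot J\nabla v-b_\tau .
\end{equation}
Let $\widehat Z\subset\Omega\times\R$ consist of the limits of
$(x_j,\theta_{k_j}(x_j))$ with $k_j\to\infty$ and $|\nabla u_{k_j}(x_j)|\to\infty$, all
determinations of the angle being allowed. This relatively closed set projects
onto $Z$. We claim that if $\phi(x,\theta)$ is smooth and $\phi|_{\widehat Z}$ has a
local maximum at $(x_0,\theta_0)$, then $\tau\cdot\nabla_x\phi=0$ there.

Suppose not. As in Theorem \ref{thm:weak}, we may assume that
$|\tau\cdot\nabla_x\phi|\ge2c>0$ in a small closed ball $N$ around $(x_0,\theta_0)$,
that $\phi\le\phi(x_0,\theta_0)=\ep$ on $\widehat Z\cap N$, and that $\phi<0$ on
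$\widehat Z\cap\partial N$. Here $\ep>0$ can be made arbitrarily small by adding a
constant to $\phi$. Put $\Phi(x)=\phi(x,\theta(x))$ and maximize $\Phi v$ over the
compact set where $v\ge1$ and $(x,\theta(x))\in N$. As before, along a subsequence we
obtain interior maximum points $x_k$ at which $v\to\infty$ and $1/v\le\Phi\le2\ep$.
At these points \eqref{eq:max}, \eqref{eq:H} and $|b|\le C$ give
\[
    |v_\tau|\le Cv^2(1+|H|)\le Cv^2(1+q|v_\nu|),\qquad|v_\nu|\le Cv^2(1+|v_\tau|).
\]
Since $qv^4\to0$, it follows that $|\nabla v|\le Cv^4$. By \eqref{eq:small} and
\eqref{eq:drift}, the quantities $H$, $\beta$ and $|\nabla\theta|_a$ tend to zero.
By \eqref{eq:theta} and \eqref{eq:be}, $|\LL\theta|\le Cv$. The chain rule now gives
$\LL\Phi\ge-Cv$, while
$|\nabla\Phi|_a\ge|\tau\cdot\nabla_x\phi+H\partial_\theta\phi|\ge c$. Hence \eqref{eq:max}
yields $c^2v/(8\ep)\le Cv$ with $C$ independent of $\ep$. This contradiction proves the claim.

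Applied to minus the squared distance from a point, the claim says that the field
$(\tau(\theta),0)$ is tangent to every sphere touching $\widehat Z$ from outside, at the
point of contact. By Bony's theorem \cite[Th\'eor\`eme 2.1]{Bon69}, a relatively closed
set with this property contains every integral curve that meets it. These
curves project onto chords, so $Z$ is a union of chords.
\end{proof}

We close the section by solving the Dirichlet problem in the Sobolev space itself.

\begin{theorem}\label{thm:dirichlet}
Let $U\Subset\Omega$ be open, let $p>1$ on $\partial U$, and let $g\in\W(\Omega)$. Then
$\int_U|\nabla w|^{p(x)}\,dx$ attains its minimum among the functions
$w\in\W(\Omega)$ equal to $g$ a.e.\ outside $U$. Every function attaining it is
locally Lipschitz in $U$. If $\Rn\setminus U$ is connected, there is only one such function.
\end{theorem}

\begin{proof}
The set $Y\cap\overline U$ is a compact subset of $U$. By Theorem \ref{thm:lip}, a
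solution in $U$ with data $g$ is locally Lipschitz in $U$, and so it belongs to
$\W(\Omega)$. Hence the Sobolev problem and the mixed problem have the same solutions.

Let $w_1\ne w_2$ be two solutions, $\bar w=(w_1+w_2)/2$, and $w=w_1-w_2$, extended
by zero. By convexity $\bar w$ is a solution, $\nabla w=0$ a.e.\ outside $Y\cap U$,
and $\nabla w_1,\nabla w_2$ are a.e.\ nonnegative multiples of a common vector.
In particular $w$ is Lipschitz. By the coarea formula there is a level $l$ such
that $T=D\chi_{\{w>l\}}$ is a nonzero integral cycle supported in $Y\cap U$, with the following
property. At $\|T\|$-almost every point, $\bar w$ is differentiable, $\nabla\bar w$ has a Lebesgue point,
and $\nabla\bar w$ is nonzero and normal to $T$.

Take an indecomposable component $T'$ of $T$ \cite[4.2.25]{Fed69}. It has the form
$\pm D\chi_F$ for a bounded set $F$, and $F\Subset U$ because $\Rn\setminus U$ is
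connected. The tangential gradient of $\bar w$ on $T'$ vanishes. By the slicing
formula \cite[\S28]{Sim83}, the restriction of $T'$ to $\{\bar w>t\}$ is then a cycle for
a.e.\ $t$. Thus $\bar w$ equals a constant $t_0$ on $\spt T'$. The function
$\bar w+\chi_F(t_0-\bar w)$ is therefore admissible, and minimality gives
$\nabla\bar w=0$ a.e.\ in $F$. But $F$ has density $\frac12$ at $\|T'\|$-almost every
point, which contradicts the choice of $l$.
\end{proof}

\section{Minimizers and minimal hypersurfaces}

A weakly minimal set can be much wilder than a minimal hypersurface. In this section
we use an integral form of \eqref{eq:key} to find the exact obstruction to
continuity and to Sobolev regularity.

Let $S$ be the set of points of $\Omega$ which have no neighbourhood where the
gradients $\nabla u_k$, $k$ large, are equi-integrable. It is relatively closed and
$S\subset Z\subset Y$. Put $d\mu_k=|\nabla u_k|\,dx$. For $M\ge M_0$ let
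\[
    \lambda=\lambda_{k,M}:=1-M/v_k\quad\text{where } v_k>M,\qquad
    \lambda:=0\quad\text{elsewhere}.
\]
This function is locally Lipschitz, and $\lambda\ge\frac12$ where $v\ge2M$. Hence the
gradients are equi-integrable in a ball $B\Subset\Omega$ if and only if
\begin{equation}\label{eq:equi}
    \lim_{M\to\infty}\limsup_{k\to\infty}\int_B\lambda_{k,M}\,d\mu_k=0 .
\end{equation}

\begin{lemma}\label{lem:cacc}
Let $K\subset\Omega$ be compact. For Lipschitz functions $\eta\ge0$ supported in
$K$ and for balls $B(x,2r)\subset K$ we have, with $C$ independent of $k$ and $M$,
\begin{gather}
    \frac M4\int\eta|\nabla\lambda|_a^2\,d\mu+\int a\nabla\lambda\cdot\nabla\eta\,d\mu
    \le C\int\eta\,d\mu,\label{eq:cacc}\\
    \mu(B(x,r))\le Cr^{n-1},\qquad
    \int_{B(x,r)}|\nabla\lambda|_a\,d\mu\le CM^{-1/2}r^{n-2}.\label{eq:growth}
\end{gather}
\end{lemma}

\begin{proof}
Where $v>M$, inequality \eqref{eq:key} gives
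\[
    \LL\lambda=\frac M{v^2}\LL v-\frac{2M}{v^3}|\nabla v|_a^2
    \ge\frac M{4v^2}|\nabla v|_a^2-C\ge\frac M4|\nabla\lambda|_a^2-C .
\]
Multiply by $\eta\min\{1,\lambda/\ep\}$ and integrate by parts with respect to $\mu$.
The term in which the minimum is differentiated has a favourable sign. Letting
$\ep\to0$ proves \eqref{eq:cacc}.

Now let $\eta$ be a cut-off function for $B(x,r)$ in $B(x,2r)$. Testing
\eqref{eq:EL} with $\eta u_k$ gives the first bound in \eqref{eq:growth}, because
$u_k$ and $z_k$ are bounded and $z_k\cdot\nabla u_k\ge|\nabla u_k|-1$. Using $\eta^2$ in
\eqref{eq:cacc} we get $\int\eta^2|\nabla\lambda|_a^2\,d\mu\le CM^{-1}r^{n-3}$. The
second bound follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:cont}
The minimizer $u$ belongs to $C(\Omega\setminus S)\cap\W_\loc(\Omega\setminus S)$.
\end{lemma}

\begin{proof}
By the Dunford--Pettis theorem $D^su=0$ in $\Omega\setminus S$, which gives the
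Sobolev regularity. It remains to show that the essential oscillation of $u$
vanishes at each point of $Y\setminus S$. Let this point be the origin. Take $R<1$
so small that \eqref{eq:equi} holds in $B_R$ and that $B_{2R}$ lies in a fixed compact
subset of $\Omega$.

Let $0<r<R$ and $\rho(x)=\max\{|x|,r\}$. Let $\eta\ge0$ be the radial $C^{1,1}$
function which vanishes outside $B_R$ and satisfies
$\nabla\eta=-(\rho^{1-n}-R^{1-n})x$ in $B_R$. Whatever the direction of $\nu$, we have
\begin{gather*}
    P:D^2\eta\le(n-1)\big(R^{1-n}\chi_{B_R}-r^{1-n}\chi_{B_r}\big),\\
    \eta+|\nabla\eta|+\rho|D^2\eta|\le C\rho^{2-n}.
\end{gather*}
Since $0\in Y$, we have $q_k\le C\rho^2$ in $B_R$ once $k$ is large, depending on $r$.
Where $\lambda>0$ we have $|\nabla v|_a\le v^2|\nabla\lambda|_a$, and $q^{1/4}v^2\le C$ by
\eqref{eq:small}. So \eqref{eq:drift} gives
$\lambda|\beta|\le C+C\rho^{1/2}|\nabla\lambda|_a$. Integrating by parts in
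\eqref{eq:cacc}, we get $-\int\lambda\LL\eta\,d\mu\le C\int\eta\,d\mu$. Therefore
\begin{align*}
    r^{1-n}\int_{B_r}\lambda\,d\mu-R^{1-n}\int_{B_R}\lambda\,d\mu
    &\le C\int_{B_R}\rho^{2-n}\big(1+\rho^{1/2}|\nabla\lambda|_a\big)\,d\mu\\
    &\le CR^{1/2},
\end{align*}
where we summed \eqref{eq:growth} over dyadic annuli. Separating the sets
$\{v\ge2M\}$ and $\{v<2M\}$, we obtain
\begin{equation}\label{eq:density}
    r^{1-n}\mu_k(B_r)\le2R^{1-n}\int_{B_R}\lambda_{k,M}\,d\mu_k+CR^{1/2}+Ce^{2M}r .
\end{equation}

Next test \eqref{eq:EL} with a cut-off function times $(\pm u_k-l)_+$, $l\in\R$. Since
$z_k$ is bounded, the functions $\pm(u_k(rx)-\bar u_k)/r$, where $\bar u_k$ is the mean
over $B_r$, satisfy the hypothesis of Lemma \ref{lem:DG} with $s=\bar s=1$, uniformly
in $k$ and $r$. With the Poincar\'e inequality this gives
\[
    \osc_{B_{r/2}}u_k\le Cr^{1-n}\mu_k(B_r)+Cr .
\]
Insert \eqref{eq:density} and let $k\to\infty$, $r\to0$, $M\to\infty$ and $R\to0$, in
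this order. By \eqref{eq:equi} we find that $\essosc_{B_r}u\to0$ as $r\to0$.
\end{proof}

We turn to the points of $S$. The hypersurfaces will be limits of the steep parts
of level sets of $u_k$.

\begin{lemma}\label{lem:surface}
Every $x_0\in S$ lies on a minimal hypersurface of $\Omega$ contained in $Y$.
\end{lemma}

\begin{proof}
We identify $(n-1)$-currents of locally finite mass with vector measures. In a
ball $B\Subset\Omega$, an integer rectifiable cycle is then of the form $Dg$ with
$g\in\BV(B)$ integer valued. We use the Federer--Fleming theorem
\cite[Theorems 27.3 and 31.2]{Sim83}: integer rectifiable currents with locally
bounded masses and boundary masses subconverge, weakly and locally in the flat
metric, to an integer rectifiable current.

We have $\dv z_\infty=0$, and $|z_\infty|\le\omega:=1+C(p-1)^{3/4}$ in $B$ by
\eqref{eq:small}. By \eqref{eq:glaeser} the weight $\omega$ is $C^1$, and $\omega=1$ and
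$\nabla\omega=0$ on $Y$. Mollifying $w$, we see that
\begin{equation}\label{eq:pairing}
    -\int w\,z_\infty\cdot\nabla\eta\,dx\le\int\eta\,\omega\,d\|Dw\|
\end{equation}
for all $w\in\BV(B)$ and $0\le\eta\in C_0^\infty(B)$. Call an integer rectifiable
cycle $T$ in $\Omega$ \emph{calibrated} if $\spt T\subset Y$ and, in every ball
$B\Subset\Omega$, equality holds in \eqref{eq:pairing} for $w=g$ and all $\eta$, where $T=Dg$.

\emph{Step 1. For every small $r>0$ there is a calibrated cycle whose support meets
$\overline{B(x_0,r)}$, with local mass bounds independent of $r$.}
Write $B'=B(x_0,r)$. Since \eqref{eq:equi} fails and $\lambda$ decreases in $M$, there is
$c>0$ such that for every $M$ we have $\int_{B'}\lambda\,d\mu\ge c$ for infinitely many $k$.
For such $k$ consider
\[
    N(t,l)=\{u_k=t,\ \lambda>l\},\qquad t\in\R,\quad0<l<1 .
\]
By Sard's theorem, for a.e.\ $(t,l)$ this is a smooth hypersurface with boundary
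$\partial N(t,l)=\{u_k=t,\ \lambda=l\}$. We orient it by $\nu$. Let $K\subset\Omega$ be
compact. Test \eqref{eq:EL} with $\eta\min\{1,(u_k-t)_+/\ep\}$, where $\eta$ is a cut-off
function for $K$, and let $\ep\to0$. As $\sigma\ge1$ on $N(t,l)$, we get for a.e.\ $t$
\begin{equation}\label{eq:area}
    \Ha^{n-1}(N(t,l)\cap K)\le\int|z_k||\nabla\eta|+|f_k|\eta\,dx\le C_K .
\end{equation}
The coarea formula and \eqref{eq:growth} give
\begin{gather*}
    \iint\Ha^{n-1}(N(t,l)\cap B')\,dt\,dl=\int_{B'}\lambda\,d\mu\ge c,\\
    \iint\Ha^{n-2}(\partial N(t,l)\cap K)\,dt\,dl=\int_K|P\nabla\lambda|\,d\mu\le C_KM^{-1/2}.
\end{gather*}
Only $|t|\le C$ contributes to the first integral. In view of \eqref{eq:area}, its
integrand is therefore at least $c'$ on a set of measure at least $c'$, with $c'>0$
independent of $k$, $M$ and $K$. This set contains a pair $(t,l)$ for which the second
integrand is at most $2C_KM^{-1/2}/c'$.

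Now take $K=\overline\Omega_j$, then $M=M_j$ large, and then $k=k_j$ large. We obtain
currents $T_j=\nu\,\Ha^{n-1}|_{N_j}$ with locally bounded masses and
$\|T_j\|(B')\ge c'$, whose boundary masses tend to zero locally. Along a subsequence,
$T_j$ converges to an integer rectifiable cycle $T$, and $\|T_j\|$ converges weakly* to a measure
$m\ge\|T\|$. Then $m(\overline{B'})\ge c'$, and $\spt m\subset Y$ by \eqref{eq:small}.

Write $T=Dg$ in a ball $B$. Flat convergence provides $g_j\to g$ in $L^1(B)$ with
$\|T_j-Dg_j\|(B)\to0$. The fields $z_{k_j}$ are continuous and bounded, and
$z_{k_j}\cdot\nu\ge1$ on $N_j$. Hence for $0\le\eta\in C_0^\infty(B)$,
\begin{align*}
    \int\eta\,dm&\le\liminf_j\int\eta\,z_{k_j}\cdot dDg_j
    =-\lim_j\int g_j\,(z_{k_j}\cdot\nabla\eta+\eta f_{k_j})\,dx\\
    &=-\int g\,z_\infty\cdot\nabla\eta\,dx\le\int\eta\,d\|T\| .
\end{align*}
So equality holds throughout. Thus $T$ is calibrated and $\|T\|=m$. The mass bounds come
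from \eqref{eq:area}.

\emph{Step 2. The support of a nonzero calibrated cycle is a minimal hypersurface of
$\Omega$.}
In a ball $B$ let $T=Dg$ and $E_i=\{g\ge i\}$, $i\in\mathbb Z$. Both sides of
\eqref{eq:pairing} for $g$ are the sums of the corresponding sides for the functions
$\chi_{E_i}$. Hence equality holds for each $\chi_{E_i}$. If $F\triangle E_i\Subset B$, we
choose $\eta=1$ near the closure of $F\triangle E_i$ and obtain
\[
    \int\eta\,\omega\,d\|D\chi_{E_i}\|=-\int\chi_F\,z_\infty\cdot\nabla\eta\,dx
    \le\int\eta\,\omega\,d\|D\chi_F\| .
\]
So $E_i$ minimizes the perimeter with the Lipschitz weight $\omega\ge1$. In particular,
it minimizes the ordinary perimeter in balls of radius $s$ up to an error $Cs^n$.

For such almost minimal sets it is known \cite{Tam84} that
$\Sigma_i=\spt\|D\chi_{E_i}\|$ is a $C^{1,\alpha}$ hypersurface outside a closed set of
dimension at most $n-8$, and that
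\begin{equation}\label{eq:lower}
    \|D\chi_{E_i}\|(B(y,s))\ge c_0s^{n-1}\qquad\text{for } y\in\Sigma_i\text{ and small } s,
\end{equation}
with constants that are locally uniform and independent of the set. Since $\omega=1$ and
$\nabla\omega=0$ on $\Sigma_i$, the first variation shows that the regular part is
stationary for area, and hence smooth with zero mean curvature. By \eqref{eq:lower},
only finitely many $\Sigma_i$ meet a given compact subset of $B$. The sets $E_i$ are nested. By the strong maximum
principle, two of the $\Sigma_i$ therefore coincide near any common point that is regular for both.
This proves the claim.

\emph{Step 3.} Let $r\to0$ in Step 1. A subsequence of the cycles converges to an
integer rectifiable cycle $T$ supported in $Y$, and their local primitives, suitably
normalized, converge in $L^1$. By \eqref{eq:pairing} and the lower semicontinuity of the
variation, $T$ is calibrated and the mass measures converge weakly* to $\|T\|$. Now
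\eqref{eq:lower} shows that $x_0\in\spt T$, and Step 2 completes the proof.
\end{proof}

Lemmas \ref{lem:cont} and \ref{lem:surface} together prove our main result.

\begin{theorem}\label{thm:main}
Let $p\in C^{1,1}_\loc(\Omega)$, $p\ge1$, and let $u$ be a minimizer in $\Omega$. There is
a relatively closed set $S\subset\Omega$ such that
\[
    u\in C(\Omega\setminus S)\cap\W_\loc(\Omega\setminus S),
\]
and every point of $S$ lies on a minimal hypersurface of $\Omega$ which is contained in $Y$.
\end{theorem}

The obstruction is real, regardless of the values of $p$ off the hypersurface.

\begin{theorem}\label{thm:converse}
Let $\Gamma\subset Y$ be a minimal piece and $x_0\in\Gamma$. In every sufficiently small
ball $B$ centred at $x_0$ there is a minimizer which has a jump of size at least $2$
along $\Gamma\cap B$.
\end{theorem}

\begin{proof}
Let $x_0=0$, let $d$ be the signed distance to $\Gamma$, and put $\phi=d\,e^{L|x|^2}$. We apply
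the notation of Section 2 to $\phi$ and the exponent $p$. Then
$v=L|x|^2+2Ld^2+O(|x|^3)$, and $H=0$ on $\Gamma$. By \eqref{eq:jacobi},
\[
    \lim_{x\to0}H/d=H_\nu(0)=2L(n-1)-|A(0)|^2,
\]
where $A(0)$ depends only on $\Gamma$. Both $q$ and $\nabla q$ vanish on $\Gamma$, so
$|\nabla q|\le\Lambda|d|$ and $q\le\Lambda d^2$ near $0$ for some $\Lambda>0$. Fix $L$ with
$H_\nu(0)>\Lambda$. By \eqref{eq:divz}, $\dv z$ has the same strict sign as $d$ near $0$.
Moreover $z$ is $C^1$, $|z|=1$ on $Y$, and $z=\nabla d$ on $\Gamma$.

Let $u$ be a solution in a small ball $B$ with data $\psi=\phi+\operatorname{sign}d$. Put
$\varphi=\chi_{\{d>0\}}(\psi-u)_+$, which vanishes outside $B$. We claim that
\begin{equation}\label{eq:barrier}
    \varrho(u+\varphi,\overline B)\le\varrho(u,\overline B)+\int z\cdot dD\varphi .
\end{equation}
For the absolutely continuous parts this is convexity, since
$\nabla(u+\varphi)=\nabla\phi$ a.e.\ in $\{\varphi>0\}$. In $\{d>0\}$ the singular parts are
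carried by $Y$ and satisfy
\[
    \|D^s(u+\varphi)\|=\|D^su\|-\|D^s\varphi\|\le\|D^su\|+z\cdot D^s\varphi .
\]
On $\Gamma$ we have $\|D\varphi\|=z\cdot D\varphi$, and the triangle inequality applies. This proves
\eqref{eq:barrier}.

The last term in \eqref{eq:barrier} equals $-\int\varphi\dv z\,dx$, so minimality forces
$\varphi=0$. Thus $u\ge1$ where $d>0$. In the same way $u\le-1$ where $d<0$.
\end{proof}

\begin{theorem}\label{thm:iff}
For $p\in C^{1,1}_\loc(\Omega)$, $p\ge1$, the following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ contains no minimal piece;
\item every minimizer in every open $U\subset\Omega$ is continuous;
\item every minimizer in every open $U\subset\Omega$ belongs to $\W_\loc(U)$.
\end{enumerate}
If $n=2$ or $p$ is real analytic, they are also equivalent to:
\begin{enumerate}
\item[(iv)] every minimizer in every open $U\subset\Omega$ is locally Lipschitz.
\end{enumerate}
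\end{theorem}

\begin{proof}
By Theorem \ref{thm:converse}, each of the other conditions implies (i). The reverse
implications follow from Theorems \ref{thm:main}, \ref{thm:plane} and \ref{thm:lip}.
\end{proof}

\begin{remark}
We do not know whether (i) implies (iv) for an arbitrary $C^{1,1}$ exponent when
$n\ge3$. By Theorem \ref{thm:weak}, it can fail only if $Y$ contains a nonempty weakly
minimal subset of some open set.
\end{remark}

\section{Smoothness of the exponent}

For $p^->1$, log-H\"older continuity of the exponent is enough for minimizers to be
continuous. It may therefore seem that the second derivatives of $p$ enter only through
our method. The last theorem shows that they cannot be traded for any H\"older condition of order less than one on $\nabla p$.

\begin{theorem}\label{thm:example}
Let $n\ge2$ and $0<\alpha<1$. There are an exponent $p\in C^{1,\alpha}(B_{1/2})$, smooth
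off the origin and with $Y=\{0\}$, and a minimizer in $B_{1/4}$ which has no
representative continuous at the origin.
\end{theorem}

\begin{proof}
Write $x=(x',y)\in\R^{n-1}\times\R$. Fix an even integer $m\ge4/(1-\alpha)$ and put
\[
    h=|x'|^m,\qquad R=\sqrt{h^2+y^2},\qquad p=1+R^{1+\alpha},\qquad\psi=Ly+\arg(h+iy),
\]
where $L\ge1$ and the argument lies in $[-\frac\pi2,\frac\pi2]$. The exponent has the stated
properties. The function $\psi$ is bounded, odd in $y$, and smooth off the origin. We apply
the notation of Section 2 to $\psi$, and show that $\dv z>0$ in
$B_{1/2}\cap\{y>0\}$ for large $L$. The constants in this computation do not depend on $L$.

Let $W=\partial_y\psi=L+h/R^2$. For $0\le\gamma\le1$ we have $W\ge(h/R^2)^{1-\gamma}$, that is,
$h^{1-\gamma}/R^2\le WR^{-2\gamma}$. Also $|\nabla h|\le Ch^{1-1/m}$,
$|D^2h|\le Ch^{1-2/m}$ and $R\le1$. Differentiating $\nabla'\psi=-y\nabla h/R^2$ and $W$, we find
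\begin{gather*}
    |\nabla'\psi|\le CyWR^{-2/m},\qquad|\nabla'\nabla'\psi|\le CyWR^{-4/m},\\
    |\nabla'\partial_y\psi|\le CWR^{-2/m},\qquad|\partial_y^2\psi|\le2yWR^{-2}.
\end{gather*}
In particular the first $n-1$ components of $\nu$ satisfy $|\nu'|\le CyR^{-2/m}$. Since
$|P_{in}|\le|\nu'|$ for $i<n$ and $P_{nn}=|\nu'|^2$, it follows that
\[
    |a:D^2\psi|\le CyW(R^{-4/m}+qR^{-2})\le CyWR^{\alpha-1}.
\]
On the other hand $|\nabla h|\le\frac12$ in $B_{1/2}$, so
\[
    \nabla q\cdot\nabla\psi=(1+\alpha)R^{\alpha-1}y\big(W-|\nabla h|^2h/R^2\big)
    \ge\tfrac12yWR^{\alpha-1}.
\]
As $v\ge\log L$, formula \eqref{eq:divz} gives
\[
    \frac{e^v}\sigma\dv z=a:D^2\psi+(v+1/p)\nabla q\cdot\nabla\psi
    \ge\big(\tfrac12\log L-C\big)yWR^{\alpha-1}.
\]
We fix $L$ so that this is positive.

Now $|\nabla\psi|\le CW\le C(L+1/R)$, so $|z|=p|\nabla\psi|^q$ is bounded. Since
$\int_\R h/R^2\,dy\le\pi$, the function $\psi$ belongs to $W^{1,1}(B_{1/2})$ and has finite
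energy. Let $u$ be a solution in $B_{1/4}$ with data $\psi$. The derivative of a
BV-function has no atoms when $n\ge2$, so all competitors are in $W^{1,1}$. By strict
convexity $u$ is unique, and hence odd in $y$.

It follows that $\varphi=\chi_{\{y>0\}}(\psi-u)_+$ belongs to $W_0^{1,1}(B_{1/4}\cap\{y>0\})$.
As $z$ is bounded and has positive divergence there, $\int z\cdot\nabla\varphi\,dx\le0$.
Inequality \eqref{eq:barrier} holds by convexity, so $u+\varphi$ is also a solution, and
$\varphi=0$. Thus $u\ge\psi$ for $y>0$, and $u\le\psi$ for $y<0$. Since
$\psi(0,y)=Ly\pm\frac\pi2$ for $\pm y>0$, the essential oscillation of $u$ is at least $\pi$ in
every neighbourhood of the origin.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AceM01} E.~Acerbi and G.~Mingione, Regularity results for a class of
functionals with non-standard growth, \emph{Arch. Ration. Mech. Anal.} 156 (2001), 121--140.

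\bibitem{AmbFP00} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded
Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BecGS26} L.~Beck, F.~Gmeineder and M.~Sch\"affner, Non-uniformly elliptic
variational problems on BV, arXiv:2601.23195.

\bibitem{BecS13} L.~Beck and T.~Schmidt, On the Dirichlet problem for variational
integrals in BV, \emph{J. Reine Angew. Math.} 674 (2013), 113--194.

\bibitem{BomDG69} E.~Bombieri, E.~De Giorgi and E.~Giusti, Minimal cones and the
Bernstein problem, \emph{Invent. Math.} 7 (1969), 243--268.

\bibitem{BomDM69} E.~Bombieri, E.~De Giorgi and M.~Miranda, Una maggiorazione a priori
relativa alle ipersuperfici minimali non parametriche, \emph{Arch. Ration. Mech. Anal.}
32 (1969), 255--267.

\bibitem{Bon69} J.-M.~Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du
probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es,
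\emph{Ann. Inst. Fourier} 19 (1969), 277--304.

\bibitem{CheLR06} Y.~Chen, S.~Levine and M.~Rao, Variable exponent, linear growth
functionals in image restoration, \emph{SIAM J. Appl. Math.} 66 (2006), 1383--1406.

\bibitem{CosM99} A.~Coscia and G.~Mingione, H\"older continuity of the gradient of
$p(x)$-harmonic mappings, \emph{C. R. Acad. Sci. Paris S\'er. I} 328 (1999), 363--368.

\bibitem{DeFM23} C.~De Filippis and G.~Mingione, Regularity for double phase problems at
nearly linear growth, \emph{Arch. Ration. Mech. Anal.} 247 (2023), article 85.

\bibitem{EleHH22} M.~Eleuteri, P.~Harjulehto and P.~H\"ast\"o, Bounded variation spaces
with generalized Orlicz growth related to image denoising, arXiv:2211.15256.

\bibitem{Fan07} X.~Fan, Global $C^{1,\alpha}$ regularity for variable exponent elliptic
equations in divergence form, \emph{J. Differential Equations} 235 (2007), 397--417.

\bibitem{Fed69} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

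\bibitem{FusPS24} L.~Fu{\ss}angel, B.~Priyasad and P.~Stephan, On the singular set of BV
minimizers for non-autonomous functionals, arXiv:2412.14997.

\bibitem{Gme26} F.~Gmeineder, The sharp ellipticity threshold for $W^{1,1}$-regularity,
arXiv:2609.29826.

\bibitem{GorLM25} W.~G\'orny, M.~{\L}asica and A.~Matsoukas, Euler--Lagrange equations
for variable-growth total variation, arXiv:2504.13559.

\bibitem{HakN11} H.~Hakkarainen and M.~Nuortio, The variable exponent BV-Sobolev
capacity, arXiv preprint, 2011.

\bibitem{HarHK03} P.~Harjulehto, P.~H\"ast\"o and M.~Koskenoja, The Dirichlet energy
integral on intervals in variable exponent Sobolev spaces, \emph{Z. Anal. Anwend.} 22
(2003), 911--923.

\bibitem{HarHL08} P.~Harjulehto, P.~H\"ast\"o and V.~Latvala, Minimizers of the variable
exponent, non-uniformly convex Dirichlet energy, \emph{J. Math. Pures Appl.} 89 (2008),
174--197.

\bibitem{MicS73} J.~H.~Michael and L.~Simon, Sobolev and mean-value inequalities on
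generalized submanifolds of $\Rn$, \emph{Comm. Pure Appl. Math.} 26 (1973), 361--379.

\bibitem{San20} M.~Santilli, Normal bundle and Almgren's geometric inequality for
integral varifolds of bounded mean curvature, \emph{Bull. Math. Sci.} 10 (2020).

\bibitem{Sim83} L.~Simon, \emph{Lectures on Geometric Measure Theory}, Australian
National University, 1983.

\bibitem{Tam84} I.~Tamanini, \emph{Regularity Results for Almost Minimal Oriented
Hypersurfaces in $\Rn$}, Quaderni del Dipartimento di Matematica dell'Universit\`a di
Lecce, 1984.

\bibitem{Whi16} B.~White, Controlling area blow-up in minimal or bounded mean curvature
varieties, \emph{J. Differential Geom.} 102 (2016), 501--535.

\end{thebibliography}

\end{document}
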